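\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Steklov heat invariants and rigidity of the ball]{Steklov heat invariants and rigidity of the ball:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Polterovich and Sher that the Steklov spectrum determines a ball among smooth domains in $\mathbb R^3$. The proof includes the calculation on which that theorem rests, namely that of the first three Steklov heat invariants, which we carry out on any compact Riemannian manifold with boundary. No resolvent parametrix is constructed, and only principal symbols are computed.
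\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The Steklov spectrum}
Let $\Omega$ be a compact Riemannian manifold of dimension $n=d+1\ge 3$, with smooth boundary $M$ and outward unit normal $\nu$. The Dirichlet-to-Neumann operator $\D$ sends a function on $M$ to $\partial_\nu u$, where $u$ is its harmonic extension to $\Omega$. It is a nonnegative self-adjoint pseudodifferential operator with principal symbol $|\xi|$. Its eigenvalues
\[
0=\sigma_0\le\sigma_1\le\sigma_2\le\dots\nearrow\infty
\]
form the Steklov spectrum of $\Omega$; see \cite{GP} for a survey.

\subsection{The first three heat invariants}
The pointwise heat invariants $a_k(x)$, $k=0,1,2$, are the first coefficients in the expansion of the kernel $e^{-t\D}(x,x)$ as $t\to0+$ (see \cite{DG}). They are characterized by
\begin{equation}\label{exp}
\Tr(fe^{-t\D})=\sum_{k=0}^2t^{k-d}\int_Mf(x)\,a_k(x)\,dx+o(t^{2-d}),\qquad f\in C^\infty(M).
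\end{equation}
Taking $f=1$ shows that the numbers $a_k=\int_Ma_k(x)\,dx$ depend only on the spectrum.

Let $\lambda_1,\dots,\lambda_d$ be the principal curvatures of $M$, positive for a Euclidean ball, and let $R_\Omega$ and $R_M$ be the scalar curvatures of $\Omega$ and $M$. Put
\[
H_1=\frac1d\sum_i\lambda_i,\qquad H_2=\frac1{d(d-1)}\sum_{i\ne j}\lambda_i\lambda_j,\qquad C_d=\frac{\Gamma(d)\Vol(\mathbb S^{d-1})}{(2\pi)^d}.
\]

\begin{theorem}[Polterovich--Sher \cite{PS}]\label{explicit}
The expansion \eqref{exp} holds with $a_0(x)=C_d$, $a_1(x)=\frac{d-1}2C_dH_1$ and
\begin{multline*}
a_2(x)=\frac{C_d}{8(d-1)}\left[\frac{d(d-1)(d^2+d-4)}{d+2}H_1^2-\frac{(d^2-1)(d-2)}{d+2}H_2\right.\\
\left.+\frac{d-1}dR_\Omega-\frac{d-3}{3d}R_M\right].
\end{multline*}
In particular, if $\Omega\subset\mathbb R^3$ and $\chi$ denotes the Euler characteristic, then
\begin{equation}\label{3d}
a_2=\frac{\chi(M)}6+\frac1{64\pi}\int_M(\lambda_1-\lambda_2)^2.
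\end{equation}
\end{theorem}

\subsection{Spectral rigidity of the ball}
Formula \eqref{3d} is the main ingredient of the following result.

\begin{theorem}\label{main}
A bounded domain $\Omega\subset\mathbb R^3$ with smooth boundary that has the same Steklov spectrum as a ball of radius $\rho$ is a ball of radius $\rho$.
\end{theorem}

This was proved in \cite{PS} for connected $M$. There, $a_2$ is obtained from three terms of the symbol of $\D$ and three terms of Seeley's resolvent parametrix, all expanded in normal coordinates. Rigidity then follows from a multiplicity argument of Zelditch \cite{Z} and from Alexandrov's theorem on surfaces of constant mean curvature. Speciel \cite{Sp} recently shortened this second stage by means of Egorov's theorem. He also removed the connectedness assumption and treated all dimensions, quoting Theorem \ref{explicit} from \cite{PS}. Wang and Yun \cite{WY} gave another proof, valid in three-dimensional space forms, which requires the calculation of two further heat coefficients.

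The purpose of this paper is to remove the long calculation. We write
\[
\D=\sqrt\Delta+A,
\]
where $\Delta\ge0$ is the Laplacian of $M$ and $A$ has order zero. The obstacle is that $a_2$ depends on the symbol of $A$ beyond its leading term. We observe that $A\Delta$ is the sum of a \emph{differential} operator, which contributes nothing to $a_2$, and an operator of order one, for which the principal symbol is enough (Lemma \ref{key}).

\begin{remark}
The decomposition of $\D$ and the principal symbol of $A$ can be found in \cite[Ch.~12, Prop.~C.1]{Ta}. Liu \cite{Liu} used the same decomposition, together with the relation between the heat kernels of $\Delta$ and $\sqrt\Delta$, to compute heat invariants. His method requires the lower order symbols of both summands and Grubb's symbolic calculus. The commutator recursion in section \ref{sec:reduction} is of the type introduced by Agmon and Kannai \cite{AK}; see also \cite{Po}. To our knowledge, the use of Lemma \ref{key} to dispense with all lower order symbols is new.
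\end{remark}

\subsection{Plan of the paper}
Lemma \ref{key} is proved in section \ref{sec:riccati}, and Theorem \ref{explicit} in section \ref{sec:comp}. In section \ref{sec:proof} we deduce Theorem \ref{main}, following Speciel. Section \ref{sec:aux} supplies the details for some standard trace asymptotics on closed manifolds. Besides the basic calculus of pseudodifferential operators, we use four classical analytic facts: the Riccati equation for $\D$, the local Weyl law, the heat expansion of the Laplacian on a closed manifold, and Egorov's theorem. No result of \cite{PS,Sp,WY,Liu} is assumed.

\section{Riccati equation for the Dirichlet-to-Neumann operator}\label{sec:riccati}

We write $\Psi^m$ for the classical pseudodifferential operators of order $m$ on $M$, and $\equiv$ for equality modulo smoothing operators. For a function $b(x,\xi)$ on $T^*M\setminus 0$, we denote by $\av b(x)$ its mean over the unit sphere of $T^*_xM$. If $b$ is odd in $\xi$, then $\av b=0$.

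\subsection{Parallel hypersurfaces}
Near $M$ the metric is $dr^2+g_r$, where $-r\ge 0$ is the distance to $M$, so that $\nu=\partial_r$. A prime denotes the derivative in $r$ with $(x,\xi)$ fixed. Let $S$ be the shape operator of the level sets of $r$, let $J=\mathrm{Riem}(\cdot,\nu)\nu$, and put
\[
h=\tr S,\qquad q=\tr S^2,\qquad \Ric=\tr J.
\]
The standard equations for parallel hypersurfaces are $g'=2g(S\cdot,\cdot)$ and $S'=-S^2-J$. By the first of them, the vector $v$ dual to a fixed covector $\xi$ satisfies $v'=-2Sv$. Let $\kappa=\xi(Sv)/\xi(v)$ be the normal curvature in the direction $v$. Differentiating $|\xi|^2=\xi(v)$, $\kappa$ and $h$, we get
\begin{equation}\label{derivs}
|\xi|'=-\kappa|\xi|,\qquad \kappa'=2\kappa^2-\frac{\xi(3S^2v+Jv)}{|\xi|^2},\qquad h'=-q-\Ric.
\end{equation}

\subsection{Comparison with the boundary Laplacian}
Let $\Delta=\Delta_r$ be the nonnegative Laplacian of $g_r$. By \cite[Props.~1.1 and 1.2]{LU}, $\D$ is the value at $r=0$ of a family $\D_r\in\Psi^1$ with principal symbol $|\xi|$ and with complete symbol smooth in $r$, such that
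\begin{equation}\label{ric}
\D^2+h\D+\D'\equiv\Delta .
\end{equation}
(This is Laplace's equation $u''+hu'=\Delta_ru$ after the substitution $u'=\D_ru$.) The operator $L=\sqrt{\Delta_r}$ also lies in $\Psi^1$ and has principal symbol $|\xi|$ \cite{Se}. Its complete symbol is determined recursively by $L^2=\Delta$, and so is smooth in $r$. Thus $A=\D-L$ is a family in $\Psi^0$ with the same smoothness.

\begin{lemma}\label{key}
The principal symbol of $A$ is $\alpha=(\kappa-h)/2$. Moreover,
\[
A\Delta=Q+B,
\]
where $Q$ is a differential operator of order at most two and $B\in\Psi^1$ has principal symbol $b$ with $\av b=-\frac12\av{\alpha^2+h\alpha+\alpha'}$.
\end{lemma}

\begin{proof}
Substituting $\D=L+A$ in \eqref{ric} gives
\begin{equation}\label{ric2}
2AL+hL+L'+(A^2+hA+A')+[L,A]\equiv0 .
\end{equation}
The terms of order one yield $2\alpha|\xi|+h|\xi|-\kappa|\xi|=0$, which is the first claim. Now multiply \eqref{ric2} on the right by $L/2$. Since $\Delta'\equiv2L'L+[L,L']$, we obtain
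\[
A\Delta\equiv-\left(\tfrac12h\Delta+\tfrac14\Delta'\right)-\tfrac12(A^2+hA+A')L-\tfrac12[L,A]L+\tfrac14[L,L'].
\]
Take $Q=-\frac12h\Delta-\frac14\Delta'$. The other terms have order one. The principal symbols of $L$, $L'$ and $A$ are even in $\xi$, so their Poisson brackets are odd. Hence the two commutator terms do not contribute to $\av b$.
\end{proof}

From now on, all operators and symbols are evaluated at $r=0$.

\subsection{Traces on the boundary}
The next lemma concerns only the closed manifold $M$. It restates the local Weyl law and the heat expansion of $\Delta$ in terms of $e^{-tL}$; see section \ref{sec:aux}.

\begin{lemma}\label{traces}
The following hold as $t\to0+$.
\begin{enumerate}
\item[(a)] If $B\in\Psi^m$, $m\in\{0,1\}$, has principal symbol $b$, then
\[
\Tr(Be^{-tL})=d^m\,C_d\,t^{-d-m}\int_M\av b+o(t^{-d-m}).
\]
\item[(b)] If $f\in C^\infty(M)$, then
\[
\Tr(fe^{-tL})=C_d\,t^{-d}\int_Mf\left(1+\frac{t^2R_M}{12(d-1)}\right)+o(t^{2-d}).
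\]
\item[(c)] If $Q$ is a differential operator of order at most two, then for some constant $c$,
\[
\Tr(Qe^{-tL})=c\,t^{-d-2}+o(t^{-d-1}).
\]
\end{enumerate}
\end{lemma}

\section{Computation of the heat invariants}\label{sec:comp}

\subsection{Reduction to principal symbols}\label{sec:reduction}

\begin{proposition}\label{reduction}
The expansion \eqref{exp} holds with
\[
a_0(x)=C_d,\qquad a_1(x)=-C_d\av\alpha,\qquad a_2(x)=\frac{C_d}{d-1}\left(\frac{R_M}{12}+\frac12\av{d\,\alpha^2+h\alpha+\alpha'}\right).
\]
\end{proposition}

\begin{proof}
Fix $t>0$. The $k$-th derivative of $s\mapsto e^{-s\D}e^{-(t-s)L}$, applied to any eigenfunction of $L$, is $(-1)^ke^{-s\D}A_ke^{-(t-s)L}$, where
\[
A_0=\Id,\qquad A_{k+1}=\D A_k-A_kL=AA_k+[L,A_k].
\]
All the $A_k$ lie in $\Psi^0$ and are therefore bounded. Taylor's formula on $[0,t]$ reads
\begin{equation}\label{taylor}
e^{-t\D}=\left(\Id-tA+\frac{t^2}2A_2\right)e^{-tL}-\frac12\int_0^t(t-s)^2e^{-s\D}A_3e^{-(t-s)L}\,ds .
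\end{equation}
By the min-max principle, $\Tr e^{-t\D}\le e^{t\|A\|}\Tr e^{-tL}=O(t^{-d})$. One of $s$ and $t-s$ is at least $t/2$. So one exponential in the integrand has trace norm $O(t^{-d})$, while the other is a contraction. Hence the integral has trace norm $O(t^{3-d})$.

Multiply \eqref{taylor} by $f$ and take the trace. The term $\Tr(fe^{-tL})$ is given by Lemma \ref{traces}(b). The principal symbol of $A_2=A^2+[L,A]$ is $\alpha^2$ plus an odd function, so Lemma \ref{traces}(a) gives
\[
\Tr(fA_2e^{-tL})=C_d\,t^{-d}\int_Mf\av{\alpha^2}+o(t^{-d}).
\]
It remains to find two terms of $F(t)=\Tr(fAe^{-tL})$. By Lemma \ref{key} and Lemma \ref{traces}(a),(c),
\[
\partial_t^2F=\Tr(fA\Delta e^{-tL})=c\,t^{-d-2}-\frac d2\,C_d\,t^{-d-1}\int_Mf\av{\alpha^2+h\alpha+\alpha'}+o(t^{-d-1}).
\]
Integrate twice from $t$ to $1$. The constants of integration contribute $O(1)$, which is $o(t^{1-d})$ because $d\ge2$. The leading coefficient of $F$ is known from Lemma \ref{traces}(a). Therefore
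\[
F(t)=C_d\,t^{-d}\int_Mf\av\alpha-\frac{C_d\,t^{1-d}}{2(d-1)}\int_Mf\av{\alpha^2+h\alpha+\alpha'}+o(t^{1-d}).
\]
Adding $\Tr(fe^{-tL})$, $-tF(t)$ and $\frac{t^2}2\Tr(fA_2e^{-tL})$ proves the proposition.
\end{proof}

\subsection{Evaluation of the means}
On the unit sphere of $\mathbb R^d$, the mean of a quadratic form is its trace divided by $d$. Also $\av{\xi_i^4}=3\av{\xi_i^2\xi_j^2}=3/(d(d+2))$ for $i\neq j$. Writing $\kappa=\sum\lambda_i\xi_i^2$ in principal directions and using \eqref{derivs}, we find
\[
\av\kappa=\frac hd,\qquad\av{\kappa^2}=\frac{h^2+2q}{d(d+2)},\qquad\av{\kappa'}=2\av{\kappa^2}-\frac{3q+\Ric}d .
\]
Since $2\alpha=\kappa-h$, we get $-\av\alpha=\frac{d-1}2H_1$, which gives $a_1(x)$. Next,
\begin{equation}\label{mean}
\begin{aligned}
4\av{d\,\alpha^2+h\alpha+\alpha'}&=\av{d\,(\kappa-h)^2+2h(\kappa-h)+2\kappa'}+2q+2\Ric\\
&=\frac{(d+4)(h^2+2q)}{d(d+2)}+\frac{(d^2-4d+2)h^2+2(d-3)q+2(d-1)\Ric}d .
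\end{aligned}
\end{equation}

For $\Omega\subset\mathbb R^3$ we have $d=2$, $\Ric=0$ and $C_2=1/(2\pi)$. Then \eqref{mean} equals $(2q-h^2)/4=(\lambda_1-\lambda_2)^2/4$, and so
\[
a_2(x)=\frac{R_M}{24\pi}+\frac{(\lambda_1-\lambda_2)^2}{64\pi}.
\]
The Gauss--Bonnet formula $\int_MR_M=4\pi\chi(M)$ now gives \eqref{3d}.

In general, put $p=h^2-q$. By the Gauss equation, $2\Ric=R_\Omega-R_M+p$, and \eqref{mean} becomes
\[
\frac{(d-1)(d^2+d-4)h^2-(d+1)(d-2)p}{d(d+2)}+\frac{d-1}d(R_\Omega-R_M).
\]
Here $h=dH_1$ and $p=d(d-1)H_2$. Inserting this in Proposition \ref{reduction} proves Theorem \ref{explicit}.

\begin{remark}
The formulas for $a_0(x)$ and $a_1(x)$ also hold for $n=2$. In that case the argument of section \ref{sec:aux} gives $\Tr(fe^{-tL})=C_1t^{-1}\int_Mf+o(1)$. Since $\alpha=0$, formula \eqref{taylor} and Lemma \ref{traces}(a) give the same expansion for $\Tr(fe^{-t\D})$.
\end{remark}

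\subsection{Example: Euclidean balls}\label{sec:ball}
On the unit ball of $\mathbb R^{d+1}$, the operator $\D$ acts as multiplication by $k$ on spherical harmonics of degree $k$. Hence
\[
\Tr e^{-t\D}=\frac{1+e^{-t}}{(1-e^{-t})^d}=t^{-d}\left(2+(d-1)t+\frac{3d^2-7d+6}{12}\,t^2+O(t^3)\right).
\]
This agrees with Proposition \ref{reduction}, because here $h=d$, $\alpha'=-\alpha=(d-1)/2$, $R_M=d(d-1)$ and $C_d\Vol(\mathbb S^d)=2$. Passing to radius $\rho$ replaces $t$ by $t/\rho$. Thus every ball in $\mathbb R^3$ has $a_2=1/3$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The argument of this section is due to Speciel \cite{Sp}, except that we use conjugate points where he uses homology. Let $\Omega$ be as in the theorem.

\subsection{Topology of the boundary}

\begin{lemma}\label{spheres}
Every component of $M$ is diffeomorphic to $\mathbb S^2$.
\end{lemma}

\begin{proof}
All eigenvalues of $\D$ lie in $\rho^{-1}\mathbb Z$, so $e^{iT\D}=\Id$ for $T=2\pi\rho$. Let $\Phi_t$ be the Hamiltonian flow of $|\xi|$, that is, the geodesic flow of $M$. By Egorov's theorem \cite[Ch.~7, \S8]{Ta}, if $B\in\Psi^0$ has principal symbol $b$, then $e^{it\D}Be^{-it\D}\in\Psi^0$ has principal symbol $b\circ\Phi_t$. Hence $b\circ\Phi_T=b$ for every $b$, and $\Phi_T$ is the identity.

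Thus $\exp_x$ maps the whole circle of radius $T$ to $x$, and every geodesic has a conjugate point at time $T$. The same holds in the universal cover of any component of $M$. Geodesics do not minimize beyond a conjugate point, so this cover has diameter at most $T$ and is compact. The only closed orientable surface with a compact universal cover is the sphere.
\end{proof}

\subsection{Application of the invariant $a_2$}
Let $N\ge1$ be the number of components of $M$. By section \ref{sec:ball}, formula \eqref{3d} and Lemma \ref{spheres},
\[
\frac13=a_2=\frac N3+\frac1{64\pi}\int_M(\lambda_1-\lambda_2)^2 .
\]
Therefore $N=1$ and $\lambda_1=\lambda_2$ everywhere. A closed connected totally umbilic surface in $\mathbb R^3$ is a round sphere, so $\Omega$ is a ball. Its radius is $1/\sigma_1=\rho$. \qed

\section{Proof of Lemma \ref{traces}}\label{sec:aux}

\subsection{Local Weyl law}
Let $\varphi_j$ be an orthonormal basis of $L^2(M)$ with $L\varphi_j=\mu_j\varphi_j$. The local Weyl law (see \cite{CdV} or \cite[\S29.1]{Ho}) states that if $P\in\Psi^0$ has principal symbol $p_0$, then
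\[
\sum_{\mu_j\le\mu}(P\varphi_j,\varphi_j)=(2\pi)^{-d}\int_{|\xi|\le\mu}p_0\,dx\,d\xi+o(\mu^d),\qquad\mu\to\infty .
\]
Summation by parts gives
\[
\Tr(PL^me^{-tL})=(2\pi)^{-d}\int_{T^*M}p_0\,|\xi|^me^{-t|\xi|}\,dx\,d\xi+o(t^{-d-m}).
\]
Every $B\in\Psi^m$ equals some $PL^m$ up to a smoothing operator, and the latter contributes $O(1)$. Polar coordinates in $\xi$ now yield (a).

\subsection{Heat expansion of the Laplacian}
Near the diagonal, the kernel of $e^{-s\Delta}$ has the Minakshisundaram--Pleijel expansion
\[
(4\pi s)^{-d/2}e^{-\operatorname{dist}(x,y)^2/4s}\sum_{k\ge0}u_k(x,y)s^k,\qquad u_0(x,x)=1,\quad u_1(x,x)=\frac{R_M}6,
\]
which may be differentiated term by term; see \cite{MS} and \cite[\S2.5]{BGV}. The squared distance vanishes to second order on the diagonal. Hence, as $s\to0+$,
\begin{equation}\label{mp}
\begin{aligned}
\Tr(fe^{-s\Delta})&=(4\pi s)^{-d/2}\int_Mf\left(1+\frac{sR_M}6\right)+o(s^{1-d/2}),\\
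\Tr(Qe^{-s\Delta})&=c_0\,s^{-d/2-1}+O(s^{-d/2}).
\end{aligned}
\end{equation}
Now apply the subordination formula
\[
e^{-tL}=\int_0^\infty e^{-t^2s\Delta}\,w(s)\,ds,\qquad w(s)=\frac{e^{-1/(4s)}}{2\sqrt\pi\,s^{3/2}}.
\]
For $\ell\ge0$, it turns a term $s^{-\ell}$ into $\gamma_\ell\,t^{-2\ell}$, where $\gamma_\ell=4^\ell\,\Gamma(\ell+\frac12)/\sqrt\pi$. It also turns a remainder $o(s^{-\ell})$ into $o(t^{-2\ell})$. This follows by dominated convergence: the traces in \eqref{mp} are bounded as $s\to\infty$, so such a remainder is $O(1+s^{-\ell})$ on all of $(0,\infty)$.

The second line of \eqref{mp}, whose remainder is $o(s^{-(d+1)/2})$, gives (c). The first line gives (b), because $\gamma_{d/2-1}/\gamma_{d/2}=1/(2(d-1))$ and the leading coefficient is fixed by (a). \qed

\end{document}
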